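\documentclass[reprint,amsmath,amssymb,aps,notitlepage,onecolumn]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Quantum-Limited Trap Frequency Measurement with an Amplified Atom Laser Readout}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a single-shot trap frequency measurement in which the center-of-mass motion of a Bose-Einstein condensate is amplified, without broadening the cloud, before it is sampled by a pulsed atom laser.
For the parameters of the metastable helium experiment of Henson \textit{et al.}, who measured 39~ppm and derived a shot-noise limit of 12~ppm, we calculate an uncertainty of 0.52~ppm in the same measurement time (1.9~ppm with thermal noise at 200~nK).
A second sequence asymptotically reaches the limit that damping imposes on any measurement of this motion, at any temperature and any nonzero detection efficiency.
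All results are analytical predictions for a harmonic trap.
\end{abstract}

\maketitle

\section{Introduction}

The oscillation frequency of a trapped Bose-Einstein condensate (BEC) measures the curvature of the potential that holds it.
Small shifts of this frequency have been used to determine the Casimir-Polder force \cite{Harber} and a tune-out frequency of helium \cite{TuneOut}.
Each condensate takes many seconds to prepare, so the precision available from one run, or \textit{shot}, sets the reach of such experiments.

Henson \textit{et al.} \cite{Henson} obtained 39~ppm per shot by sampling the velocity of an oscillating BEC with a pulsed atom laser (PAL).
They also derived the limit of their method in the absence of technical noise, which is 12~ppm for their conditions.
It arises because the condensate repels the outcoupled atoms, giving each pulse a large velocity spread, and because few of those atoms are detected.
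Both effects belong to the readout.
The zero-point velocity noise of the center of mass (COM) is ten times smaller than the combined error of all their pulses.

Here we show how to remove the readout from the limit.
We give a trap modulation, in closed form, that multiplies the phase quadrature of the COM by a chosen gain $G$ and returns the cloud to its original shape.
The signal grows by $G$ while the width of the pulses stays the same.
We derive the resulting uncertainty, including damping and thermal noise, and construct a sequence that meets the known lower bound for arbitrary quantum strategies.
We report no experiment or simulation.

\section{Prior Approaches to Frequency Measurement and Amplification}

We compare methods by their fractional uncertainty per shot.
Before Ref.~\cite{Henson}, the best values listed there were 110~ppm for releasing a kicked condensate and 300~ppm for Faraday imaging.
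We know of no measured value below 39~ppm for a BEC.
Wolf and Efremov \cite{Wolf} have since proposed an interferometer between two trapped internal states.
They predict 4.3~ppm from 100 shots of 5000 atoms, or 43~ppm per shot, with 100~ms of interrogation.
That estimate neglects interactions, damping and detection loss, and would improve with a longer coherence time.

\textit{Amplifying before detection} is an established remedy for readout noise.
It has been applied to light \cite{Caves}, cantilevers \cite{Rugar}, trapped ions \cite{Burd} and collective spins \cite{Davis,Hosten}.
An atomic cloud poses an extra problem, because its readout noise comes from its own width.
In an ideal gas a modulation that amplifies the COM stretches the cloud by the same factor.
Interactions can separate the two motions: in a critically rotating trap, the COM of a condensate spirals outward while the cloud stays compact \cite{Recati,Rosenbusch}.
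We use this separation to build a calibrated amplifier.
The construction relies on the scaling solutions of Refs.~\cite{CastinDum,Kagan}, solved backward for the trap as in shortcuts to adiabaticity \cite{Schaff}.

\textit{Quantum limits} on estimating the frequency of a damped oscillator follow from the general bounds of Refs.~\cite{Demkowicz,Wan} and are given in Refs.~\cite{Alushi,Gorecki}.
G\'orecki \textit{et al.} \cite{Gorecki} saturate the limit at short times with squeezing and homodyne detection, and at long times with continuous detection of an output field.
We use their bound as a benchmark.
Our contributions are the shape-restoring amplifier and the sequences that approach this bound with an interacting gas and a noisy PAL readout.

\section{Amplified Atom Laser Trap Frequency Measurement}

The method has four steps.
The BEC is kicked along $y$ to a velocity $A$.
It oscillates for a time $T$, and any detuning from an expected frequency builds up as a phase.
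The trap is then modulated for a time $\tau$, which amplifies the displacement caused by this phase.
Finally a PAL samples the amplified motion.

Let the angular trap frequency along $y$ be $\omega+\delta$, where $\omega$ is a known set point and $\delta$ is to be measured.
In a harmonic trap the COM of $N$ atoms of mass $m$ separates from their relative motion, for any interaction and any time-dependent curvature \cite{Kohn,Dobson}.
We denote its position and velocity by $Y$ and $V$, and put $X=\omega Y$ and $a=\sqrt{Nm/2\hbar\omega}\,(X+iV)$.
Its Hamiltonian is
\begin{equation}
H=\hbar(\omega+\delta)a^\dagger a+\tfrac12 Nm\,k_y(t)Y^2-Nm\,f(t)Y ,
\label{eq:H}
\end{equation}
where $k_y$ is the modulation and $f$ describes the kicks.
The rotating wave approximation is made only in the small term proportional to $\delta$.

As in Ref.~\cite{Henson}, the amplitude decays at a phenomenological rate $\lambda$.
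We also include the noise that accompanies this decay, using the Lindblad operators $L_1=\sqrt{2\lambda(\bar n+1)}\,a$ and $L_2=\sqrt{2\lambda\bar n}\,a^\dagger$ of a bath with occupation $\bar n$.
The COM starts in equilibrium with the bath, so $X$ and $V$ each have variance
\begin{equation}
\sigma^2=\frac{\hbar\omega(2\bar n+1)}{2Nm}.
\end{equation}

\subsection{Shape-restoring amplifier}

Choose a gain $G$ and a whole number of periods $K\ge2$, so that $\tau=2\pi K/\omega$.
Let $\theta=\omega t$ run from $0$ to $2\pi K$, and let primes denote $d/d\theta$.
Define an envelope $\gamma$ and a strain $s$ by
\begin{align}
\gamma&=\epsilon\sin^4\frac{\theta}{2K},\qquad \epsilon=\frac{4\ln G}{3\pi K},
\label{eq:gamma}\\
e^{-2s}&=1-4\gamma\sin2\theta+2\gamma'\cos^2\theta-4\gamma^2\cos^4\theta .
\label{eq:s}
\end{align}
We take $K$ large enough that $|\epsilon|\le0.04$.
The squared trap frequencies along $y$ and $z$ are changed, about the equilibrium position of the cloud, by
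\begin{equation}
k_y=\omega^2(e^{-2s}-1)-\ddot s-\dot s^2,\qquad
k_z=\omega_z^2(e^{2s}-1)+\ddot s-\dot s^2 .
\label{eq:k}
\end{equation}
The $x$ axis is left alone.
Both modulations start and end at zero, and to leading order $k_y=4\omega^2\gamma\sin2\theta$.
At the set point and without damping, the waveform has three properties.

\textit{(i) Exact gain.}
For any interaction and any initial state,
\begin{equation}
X_{\rm out}=G\,X_{\rm in}.
\label{eq:gain}
\end{equation}
None of the large initial velocity leaks into $X_{\rm out}$ (Sec.~\ref{app:gain}).

\textit{(ii) Exact return of the shape.}
In superfluid hydrodynamics, which for a BEC is the Thomas-Fermi approximation used in Ref.~\cite{Henson}, an equilibrium density $n_0$ evolves in the COM frame as $n_0(x,e^{-s}y,e^{s}z)$.
No fluid element is compressed, and the cloud ends in equilibrium about its COM.
This holds for any equation of state (Sec.~\ref{app:shape}).

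\textit{(iii) Return of the shape at finite interaction strength.}
Consider the full Gross-Pitaevskii equation with repulsive interactions.
Suppose $2\omega$ is not the frequency of a Bogoliubov mode that is even in $x$, $y$ and $z$.
Then, at fixed $G$, the internal energy given to the ground state is $O(1/K)$ per atom.
For generic trap frequencies the supposition holds for all but a discrete set of interaction strengths (Sec.~\ref{app:gp}).
It fails for an ideal gas.

\subsection{Signal and noise}

A \textit{sequence} consists of these waveforms and of whole periods of free motion, with kicks at the junctions.
It runs from $t_0$ to $t_f$, and the first kick is at $t=0$.
Let $(x_c,v_c)$ be the undamped trajectory of $(X,V)$ at $\delta=0$, without kicks, that passes through $(0,1)$ at $t=0$.
We call it the \textit{carrier} and write $w=x_c^2+v_c^2$.
Each amplifier divides $w$ by the square of its gain.
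At the set point the mean motion is $B(t)(x_c,v_c)$, where $B$ decays at the rate $\lambda$ and jumps at the kicks.

After $t_f$ the PAL estimates $X(t_f)$ with a root-mean-square error $r$.
By properties (ii) and (iii), we take this to be the error for an undisturbed cloud.
We define the frequency uncertainty $\sigma_\omega$ as the standard deviation of the estimate divided by its slope with respect to $\delta$, both at $\delta=0$.
In Sec.~\ref{app:stat} we show that
\begin{equation}
\sigma_\omega^2=
\frac{\sigma^2w(t_0)e^{2\lambda t_0}+2\lambda\sigma^2\int_{t_0}^{t_f}w\,e^{2\lambda t}dt+r^2w(t_f)e^{2\lambda t_f}}
{\left(\int_{t_0}^{t_f}B\,w\,e^{\lambda t}dt\right)^2}.
\label{eq:master}
\end{equation}
The numerator contains the initial noise, the bath noise and the readout noise.
Making $w$ small at the two ends suppresses the first and last of these.

\section{Results}

We take $G\ge12$ throughout.
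The \textit{single-kick sequence} is the four-step method described above.
It gives
\begin{equation}
\sigma_\omega\le\frac{e^{\lambda(T+\tau)}}{AT}
\sqrt{\sigma^2(1+2\lambda\tau)+\frac{r^2}{G^2}} .
\label{eq:single}
\end{equation}
The pulse width and the detection efficiency enter only through $r/G$.

The \textit{sustained sequence} adds two elements.
Before the kick, a waveform of gain $1/G$ squeezes the initial phase noise.
The interval $T$ is then filled with weak amplifiers, each two periods long with gain $e^{4\pi\lambda/\omega}$, and a small preset kick before each one restores the amplitude to $A$.
The weak amplifiers cancel the decay of the signal already accumulated.
This sequence needs no feedback and gives
\begin{equation}
\sigma_\omega\le\frac{e^{125\lambda/\omega}}{AT}
\sqrt{2\lambda\sigma^2T+e^{2\lambda\tau}\left(4\lambda\sigma^2\tau+\frac{\sigma^2+r^2}{G^2}\right)} .
\label{eq:sustained}
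\end{equation}

\subsection{Quantum limit}

Consider any strategy that senses $\delta$ through this COM mode for a total time $t_{\rm tot}$, with the time average of $\langle X^2+V^2\rangle$ at most $A^2$.
It may use arbitrary states, controls, ancillas, measurements and feedback.
The bound of Refs.~\cite{Demkowicz,Wan,Gorecki}, put in our notation in Sec.~\ref{app:bounds}, is
\begin{equation}
\sigma_\omega\ge\frac{\sigma}{A}\sqrt{\frac{2\lambda}{t_{\rm tot}}}
=\sqrt{\frac{\hbar\omega\lambda(2\bar n+1)}{NmA^2\,t_{\rm tot}}} .
\label{eq:limit}
\end{equation}

The sustained sequence attains it asymptotically.
Fix $\lambda T$ and $r/\sigma$ at any positive values, and let $\omega T\to\infty$.
Choose $G\to\infty$ and $K$ with $\ln G\ll K\ll\omega T$.
Then $\epsilon\to0$ and $\tau/T\to0$.
A single readout pulse suffices, so $t_{\rm tot}/T\to1$, and the ratio of Eq.~\eqref{eq:sustained} to Eq.~\eqref{eq:limit} tends to one.
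The mean amplitude never exceeds $A[1+o(1)]$.
Fluctuations add to $\langle X^2+V^2\rangle$ a multiple of $\sigma^2$ that does not depend on $A$, so they are negligible for large $A/\sigma$.
Within this model, Eq.~\eqref{eq:limit} is therefore the limit of atom laser trap frequency measurement, including its constant.

\subsection{Metastable helium}

From Ref.~\cite{Henson} we take $\omega=2\pi\times411.67$~Hz, $N=5\times10^5$, $A=10$~mm/s and $\lambda=0.30$~s$^{-1}$.
That work uses 156 pulses, each with $n_p=257$ detected atoms and velocity half-width $v_{\max}=24$~mm/s.
The error per pulse is $\sigma_v=v_{\max}/\sqrt{3n_p}=0.864$~mm/s.
No temperature is reported, so we consider both zero temperature and an illustrative 200~nK.
These give $\sigma=6.41$ and $28.8~\mu$m/s.

We choose $G=40$ and $K=40$.
Then $\tau=97$~ms and $\epsilon=0.039$, and the curvature is modulated by $\pm16\%$ to leading order.
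The readout uses only 40 pulses of the original size, at 137~Hz, which is below the maximum rate of 155~Hz found in Ref.~\cite{Henson}.
It lasts 0.285~s, and we take $r=0.2$~mm/s (Sec.~\ref{app:stat}).

\begin{table}[h]
\caption{Calculated single-shot uncertainty $\sigma_\omega/\omega$ in ppm.
The durations include squeezing, amplification and readout.
Values in parentheses are for a bath at 200~nK.
The first two rows use 156 pulses and omit bath noise.
The interval $T$ is 330 periods for the single kick, and 290 or 2560 periods for the sustained sequence.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $t_{\rm tot}=1.2$~s & $t_{\rm tot}=6.7$~s\\
\hline
Shot-noise limit of Ref.~\cite{Henson} & 12 & 5.5\\
Lower bound for any timing without amplification, Eq.~\eqref{eq:retime} & 2.7 & 0.93\\
Single-kick sequence, Eq.~\eqref{eq:single} & 0.52 (1.9) & \\
Sustained sequence, Eq.~\eqref{eq:sustained} & 0.39 (1.2) & 0.086 (0.36)\\
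Lower bound for any strategy, Eq.~\eqref{eq:limit} & 0.18 (0.79) & 0.074 (0.33)\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists the results for two durations.
The first is the one used in Ref.~\cite{Henson}.
There the single-kick sequence gives 0.22~mHz at zero temperature, 23 times below the earlier limit, and it is 6 times below that limit at 200~nK.
The second duration, $2/\lambda$, is the optimum for the earlier method.
There the sustained sequence improves on it by factors of 64 and 15, and lies within 16\% and 8\% of the quantum limit.
The second row shows that retiming the original pulses and kicks cannot give these values.

\subsection{Statistical and systematic error}

Table~\ref{tab} gives statistical errors at the set point.
The following estimates indicate what an experiment would need to approach them.

\textit{Set point and calibration.}
For a detuning that acts during $T$, the single-kick signal is exactly $GAe^{-\lambda(T+\tau)}\sin\delta T$, and its noise does not depend on $\delta$.
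A detuning that persists through the amplifier adds, to first order, a phase of at most $|\delta|\tau$.
The response is monotonic over about $\pm0.3$~Hz.
This is far wider than the 18~mHz scatter seen in Ref.~\cite{Henson}, so the aliasing procedure of that work can supply the set point once per trap configuration.
A 1\% error in the signal amplitude gives a 1\% error in $\delta$.
The phase of the amplifier relative to the kick must be reproducible to better than $\sigma_\omega T\approx1$~mrad, and a constant offset can be found by varying $T$.

\textit{Output amplitude.}
At $G=40$ a 16~mHz detuning produces about 25~mm/s during readout.
Choosing $G=12$ keeps this below $A$, and Eq.~\eqref{eq:single} then gives 1.1~ppm (2.1~ppm at 200~nK).

\textit{Cloud width.}
We have not computed the constant in property (iii), so the tabulated values rest on the Thomas-Fermi result (ii).
They are not sensitive to it: doubling $r$ changes the single-kick values to 0.76 and 2.0~ppm.
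Uncondensed atoms that oscillate at the bare frequency are amplified like the COM, and may need to be removed with an RF shield.
Our model assumes that they leave $\lambda$ and $\bar n$ unchanged.

\textit{Anharmonicity.}
The shift of $-8.4$~mHz per mm/s measured in Ref.~\cite{Henson} remains and must be calibrated.
In the single-kick sequence it converts a 0.1\% variation of the kick into 0.2~ppm, and the amplitude noise $\sigma$ into 0.13~ppm (0.6~ppm).
Squeezing raises the amplitude noise by a factor of about $G$.
The sustained sequence therefore needs a more harmonic trap, as well as a set point good to about 1~mHz.

\section{Discussion}

Henson \textit{et al.} attribute most of their measured 39~ppm to real changes of the trap frequency between shots, caused by current noise.
The single-kick sequence would resolve these changes in each shot, but would not remove them.
Sensing a perturbing potential at the precision of Table~\ref{tab} also requires a quieter current supply or a simultaneous reference.

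The new experimental requirement is control of two trap curvatures near $2\omega$, here about 820~Hz.
One control is enough if the modulation is slow, because the proof of property (iii) also covers modulating the whole potential in proportion to $k_y$.
In an elongated trap, however, the radial breathing mode lies close to $2\omega$.
The volume-preserving waveform avoids driving it, which is what allows a large gain in 0.1~s.

In summary, the mean-field repulsion that broadens an atom laser also lets the COM be amplified independently of the shape of the cloud.
With this amplification, the pulse width and the detection efficiency no longer limit a trap frequency measurement.
The remaining limit is set by damping, and for the parameters of an existing helium experiment it lies below 1~ppm in a single shot.

\section{Appendix}

\subsection{Amplifier Gain}
\label{app:gain}

Define $\rho$ by $\rho'=-2\gamma\cos^2\theta$ and $\rho(0)=0$, and put $p=e^{\rho}\cos\theta$.
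Choosing an envelope that is flat at the nodes is the device of von Neumann and Wigner \cite{vNW}.
Differentiating twice,
\begin{equation}
p''=\left(\rho''+\rho'^2-2\rho'\tan\theta-1\right)p=-e^{-2s}p ,
\end{equation}
where the last step is Eq.~\eqref{eq:s}.
Now set
\begin{equation}
x_c=-e^{s}p'=e^{\rho+s}(\sin\theta+2\gamma\cos^3\theta),\qquad
v_c=s'x_c+e^{\rho-s}\cos\theta .
\label{eq:carrier}
\end{equation}
Then $x_c'=v_c$ and
\begin{equation}
v_c'=(s''+s'^2-e^{-2s})\,x_c=-(1+k_y/\omega^2)\,x_c ,
\end{equation}
so Eq.~\eqref{eq:carrier} is the carrier.

The envelope $\gamma$ has mean $3\epsilon/8$ and contains only the frequencies $0$, $1/K$ and $2/K$.
For $K\ge2$ it is orthogonal to $\cos2\theta$, so $\rho(2\pi K)=-3\pi K\epsilon/4=-\ln G$.
At both ends $\gamma$ and its first three derivatives vanish, and hence so do $s$, $s'$ and $s''$.
The carrier therefore goes from $(0,1)$ to $(0,1/G)$.
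The Wronskian
\begin{equation}
Q=v_cX-x_cV
\end{equation}
is conserved by the Heisenberg equations.
It equals $X_{\rm in}$ at the start and $X_{\rm out}/G$ at the end, which proves Eq.~\eqref{eq:gain}.

We also need to bound $w$ during the modulation.
For $K\ge2$ we have $|\gamma'|\le|\epsilon|/3$ and $|\gamma''|\le|\epsilon|/4$.
With $|\epsilon|\le0.04$, Eq.~\eqref{eq:s} gives $|e^{-2s}-1|\le5|\epsilon|$ and $|(e^{-2s})'|\le11|\epsilon|$.
Thus $s$ is well defined, $2|s|\le5.6|\epsilon|$ and $|s'|\le7|\epsilon|$.
By Eq.~\eqref{eq:carrier}, $e^{-\rho}(x_c,v_c)$ is obtained from $(\sin\theta,\cos\theta)$ by a shear of size $2\gamma\cos^2\theta$, the scaling ${\rm diag}(e^s,e^{-s})$, and a shear of size $s'$.
A shear of size $b$ changes a squared length by a factor between $e^{-|b|}$ and $e^{|b|}$.
Hence
\begin{equation}
|\ln w-2\rho|\le15|\epsilon| .
\label{eq:wbound}
\end{equation}
For $G>1$ the function $\rho$ decreases, and by symmetry it equals $-\tfrac12\ln G$ at the midpoint.
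For $G\ge12$ it follows that
\begin{equation}
\int_0^\tau w\,dt\le e^{0.6}\,\frac{\tau}{2}\left(1+\frac1G\right)\le\tau .
\label{eq:wint}
\end{equation}
The same bound holds for the waveform of gain $1/G$ when $w$ is normalized to one at its end.

\subsection{Hydrodynamic Motion of the Cloud}
\label{app:shape}

In the COM frame the density $n$ and flow $\bm u$ obey
\begin{equation}
\partial_tn+\nabla\cdot(n\bm u)=0,\qquad
m(\partial_t+\bm u\cdot\nabla)\bm u=-\nabla[U_0+W+\mu_{\rm loc}(n)] .
\end{equation}
Here $U_0$ is the static trap, $W=m(k_yy^2+k_zz^2)/2$, and $\mu_{\rm loc}$ is the local chemical potential.
In equilibrium $\mu_{\rm loc}(n_0)=\mu-U_0$ inside the cloud.

Take $n=n_0(x,e^{-s}y,e^{s}z)$ and $\bm u=(0,\dot sy,-\dot sz)$.
The flow has zero divergence and $n$ is constant along it, so the continuity equation holds.
Since $\mu_{\rm loc}(n)=\mu-U_0(x,e^{-s}y,e^sz)$, the $x$ component of the second equation holds identically.
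The $y$ and $z$ components read
\begin{equation}
\ddot s+\dot s^2=-\omega^2-k_y+\omega^2e^{-2s},\qquad
-\ddot s+\dot s^2=-\omega_z^2-k_z+\omega_z^2e^{2s} ,
\end{equation}
which is Eq.~\eqref{eq:k}.
At both ends $s=\dot s=0$, so $n=n_0$ and $\bm u=0$.

\subsection{Beyond the Thomas-Fermi Approximation}
\label{app:gp}

We work in the COM frame with $\hbar=m=1$, a normalized wave function $\psi$ and coupling $g>0$.
The gain is fixed, so $\epsilon\propto1/K$ and $\epsilon\tau$ is constant.
Constants $C$ may depend on $G$, $g$ and the trap, but not on $K$.
We use only that
\begin{equation}
W=\gamma\sin(2\omega t)\,q+W_2,\qquad \dot\gamma=O(\epsilon^2),
\end{equation}
where $q$ and $W_2$ are linear combinations of $x^2$, $y^2$ and $z^2$.
The function $q$ is fixed, and the coefficients of $W_2$ and $\dot W_2$ are $O(\epsilon^2)$.
This form follows from Eqs.~\eqref{eq:gamma}--\eqref{eq:k}.

\textit{Excess energy.}
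Let $\phi>0$ be the ground state, and put $h=-\nabla^2/2+U_0+g\phi^2-\mu$ and $\nu=|\psi|^2-\phi^2$.
The energy per atom above the ground state of the static trap is exactly
\begin{equation}
D=\langle\psi,h\psi\rangle+\frac g2\int\nu^2 .
\end{equation}
Write $\psi=c\phi+\chi$, where $\chi=\Pi\psi$ and $\Pi$ projects orthogonally to $\phi$.
The operator $h$ annihilates $\phi$ and has a gap above it.
Therefore $\|\chi\|_\Sigma^2\le CD$, where $\|\chi\|_\Sigma^2=\int[|\nabla\chi|^2+(1+|\bm x|^2)|\chi|^2]$.
We assume $D\le1$ for now.

\textit{Equations of motion.}
As in number-conserving Bogoliubov theory \cite{CastinDum98}, we use $\zeta=c^*\chi=\alpha+i\beta$, with $\alpha$ and $\beta$ real.
Then $\nu=2\phi\alpha+|\chi|^2-\|\chi\|^2\phi^2$.
The Gross-Pitaevskii equation is $i\dot\psi=(h+\Phi)\psi$ with $\Phi=g\nu+W$, and it gives
\begin{equation}
i\dot\zeta=h\zeta+|c|^2\,\Pi\Phi\phi+\Pi\Phi\zeta-\langle\Phi\psi,\phi\rangle\chi
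=h\zeta+2g\Pi\phi^2\alpha+R .
\end{equation}
Every term of $R$ either contains $W$ or is at least quadratic in $\chi$.
H\"older's inequality and the Sobolev bound $\|\chi\|_{L^4}\le C\|\chi\|_\Sigma$ give $|\int\eta R|\le C\|\eta\|_\Sigma(\epsilon+D)$ for any test function $\eta$.
With $h_+=h+2g\Pi\phi^2\Pi$,
\begin{equation}
\dot\alpha=h\beta+{\rm Im}\,R,\qquad \dot\beta=-h_+\alpha-{\rm Re}\,R .
\label{eq:ab}
\end{equation}
The total energy changes only through $\dot W$, so
\begin{equation}
\frac{d}{dt}\left(D+\int W\nu\right)=\int\dot W\nu
=4\omega\gamma\cos(2\omega t)\int q\phi\alpha+O(\epsilon^2+\epsilon D).
\label{eq:work}
\end{equation}

\textit{Removing the oscillating term.}
Consider $\mathcal B(\eta_1,\eta_2)=(-h_+\eta_2,\,h\eta_1)$ on pairs of functions that are even in each coordinate and orthogonal to $\phi$.
It has compact resolvent, and its eigenvalues are $\pm i$ times the even Bogoliubov frequencies.
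By hypothesis we can solve $(\mathcal B+2i\omega)(\eta_1,\eta_2)=(\Pi q\phi,0)$ in the domain of $h$.
For $\ell=\int(\eta_1\alpha+\eta_2\beta)$, Eq.~\eqref{eq:ab} then gives
\begin{equation}
\dot\ell+2i\omega\ell=\int q\phi\alpha+O(\epsilon+D).
\end{equation}
Define
\begin{equation}
\mathcal E=D+\int W\nu-4\omega\gamma\,{\rm Re}(e^{2i\omega t}\ell).
\end{equation}
The leading term of Eq.~\eqref{eq:work} cancels in $\dot{\mathcal E}$, leaving $|\dot{\mathcal E}|\le C\epsilon(\epsilon+D)$.
Also $|\mathcal E-D|\le C\epsilon$.
Since $\epsilon\tau$ is constant, Gr\"onwall's inequality gives
\begin{equation}
D(t)\le C\,[D(0)+1/K],\qquad 0\le t\le\tau .
\end{equation}
For small $D(0)$ and large $K$ the right side is below one, so by continuity the assumption $D\le1$ holds throughout.
This proves property (iii), and extends it to weakly excited initial states.

\textit{Resonant couplings are exceptional.}
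Suppose $\omega\ne j\omega_x+l\omega_z$ for all integers $j,l\ge0$.
At $g=0$ the only even mode at $2\omega$ is then the second excited state $\phi_2$ along $y$.
Its first-order shift is $g\int(2\phi^2\phi_2^2-\phi^4)=-\tfrac g4\int\phi^4$, because $\int\phi^2\phi_2^2=\tfrac38\int\phi^4$.
Small $g>0$ is therefore nonresonant.
Since $h_+$ is invertible on the complement of $\phi$, the implicit function theorem makes $\phi$ and $\mu$ analytic in $g\ge0$.
Dropping the projectors from $\mathcal B$ leaves its nonzero eigenvalues unchanged and gives an analytic family on a fixed domain.
By the analytic Fredholm theorem, the resonant values of $g$ form a discrete set.

\subsection{Statistical Error}
\label{app:stat}

The Hamiltonian is quadratic and the Lindblad operators are linear.
The Wigner function therefore evolves exactly as the distribution of the classical variables
\begin{equation}
\dot X=(\omega+\delta)V-\lambda X+\xi_1,\qquad
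\dot V=-\left(\omega+\delta+\frac{k_y}{\omega}\right)X-\lambda V+f+\xi_2 ,
\end{equation}
where $\xi_1$ and $\xi_2$ are independent white noises of intensity $2\lambda\sigma^2$.
Using the carrier equations,
\begin{equation}
\dot Q=-\lambda Q+\delta\,(x_cX+v_cV)-x_cf+v_c\xi_1-x_c\xi_2 .
\label{eq:Q}
\end{equation}
The kicks occur when $x_c=0$, so they drop out.
At $\delta=0$ we have $\langle Q\rangle=0$ and $\langle x_cX+v_cV\rangle=Bw$.
Integrating Eq.~\eqref{eq:Q} gives
\begin{align}
e^{\lambda t_f}\,\partial_\delta\langle Q(t_f)\rangle&=\int_{t_0}^{t_f}Bw\,e^{\lambda t}dt,\\
e^{2\lambda t_f}\,{\rm Var}\,Q(t_f)&=\sigma^2w(t_0)e^{2\lambda t_0}+2\lambda\sigma^2\int_{t_0}^{t_f}w\,e^{2\lambda t}dt .
\end{align}
Since $Q(t_f)=\sqrt{w(t_f)}\,X(t_f)$, the readout adds $r^2w(t_f)$ to the variance.
This yields Eq.~\eqref{eq:master}.
We have omitted the small signal gathered during readout, which can only increase the slope.

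\textit{Single kick.}
Here $t_0=0$, $t_f=T+\tau$ and $B=Ae^{-\lambda t}$.
Also $w=1$ on $[0,T]$ and $w(t_f)=G^{-2}$.
The denominator of Eq.~\eqref{eq:master} is at least $(AT)^2$.
By Eq.~\eqref{eq:wint}, the numerator is at most $\sigma^2e^{2\lambda T}+e^{2\lambda t_f}(2\lambda\sigma^2\tau+r^2/G^2)$.
Equation~\eqref{eq:single} follows.

\textit{Sustained sequence.}
Here $t_0=-\tau$ and $t_f=T+\tau$.
Each weak amplifier lasts $4\pi/\omega$ and has $\epsilon=8\lambda/3\omega$.
At its start, $w=e^{-2\lambda t}$ and $B=Ae^{\lambda t}$.
Using Eq.~\eqref{eq:wbound}, throughout $[0,T]$ we have
\begin{equation}
|\ln(we^{2\lambda t})|\le(8\pi+40)\frac\lambda\omega\le66\frac\lambda\omega,\qquad
B\ge Ae^{\lambda t-26\lambda/\omega}.
\end{equation}
The denominator of Eq.~\eqref{eq:master} is thus at least $(AT)^2e^{-184\lambda/\omega}$.
In the numerator, the interval $[0,T]$ contributes at most $2\lambda\sigma^2Te^{66\lambda/\omega}$.
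The squeezer and the final amplifier each contribute at most $2\lambda\sigma^2\tau e^{2\lambda\tau}$, by Eq.~\eqref{eq:wint}.
The two end terms sum to at most $e^{2\lambda\tau}(\sigma^2+r^2)/G^2$.
Equation~\eqref{eq:sustained} follows.

\textit{Readout.}
We place $M$ pulses at $t_j=t_f+(\pi/2+6\pi j)/\omega$, for $j=0,\dots,M-1$.
At these times the amplified quadrature appears as the velocity $-e^{-\lambda(t_j-t_f)}X(t_f)$.
We correct each measured velocity for this factor and take the average.
With independent pulse errors $\sigma_v$, as in Ref.~\cite{Henson}, and a readout duration $t_r$,
\begin{equation}
r^2\le e^{2\lambda t_r}\frac{\sigma_v^2}{M}+\sigma^2(e^{2\lambda t_r}-1).
\end{equation}
For $M=40$ this gives $r\le0.15$~mm/s.
The second term is about 1\% of the first or less, even allowing for the atoms removed.
The fit errors in Ref.~\cite{Henson} exceed the shot-noise prediction by the ratio $6.6/5$.
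We include that factor and use $r=0.2$~mm/s.

\subsection{Lower Bounds}
\label{app:bounds}

We use the following case of the result of Refs.~\cite{Demkowicz,Wan}, as stated in Sec.~II of Ref.~\cite{Gorecki}.
Suppose $\partial_\delta H/\hbar$ equals $\kappa\sum_jL_j^\dagger L_j$ plus a constant.
Then the quantum Fisher information of any adaptive strategy obeys
\begin{equation}
F\le4\kappa^2\int\sum_j\langle L_j^\dagger L_j\rangle\,dt .
\end{equation}
Here $\sum_jL_j^\dagger L_j=2\lambda[(2\bar n+1)a^\dagger a+\bar n]$, so $\kappa^{-1}=2\lambda(2\bar n+1)$ and
\begin{equation}
F\le\frac{2}{\lambda(2\bar n+1)}\int\langle a^\dagger a+\tfrac12\rangle\,dt
=\frac{1}{2\lambda\sigma^2}\int\langle X^2+V^2\rangle\,dt .
\end{equation}
The Cram\'er-Rao inequality $\sigma_\omega^2\ge1/F$ gives Eq.~\eqref{eq:limit}.

Finally, consider an unmodulated trap without bath noise, with any preset kicks that keep the amplitude at most $A$.
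The variable $Z=V+iX$ obeys $\dot Z=[i(\omega+\delta)-\lambda]Z+f$.
Differentiating with respect to $\delta$ and integrating gives $|\partial_\delta V(t)|\le A(1-e^{-\lambda t})/\lambda$.
For $M$ pulse centroids with independent Gaussian errors $\sigma_v$, taken at any times, the Cram\'er-Rao inequality gives
\begin{equation}
\sigma_\omega\ge\frac{\lambda\sigma_v}{A\sqrt M\,(1-e^{-\lambda t_{\rm tot}})} ,
\label{eq:retime}
\end{equation}
even when the amplitude, phase and damping rate are known.

\begin{thebibliography}{99}
\bibitem{Harber} D. M. Harber, J. M. Obrecht, J. M. McGuirk, and E. A. Cornell, Phys. Rev. A \textbf{72}, 033610 (2005).
\bibitem{TuneOut} B. M. Henson \textit{et al.}, Science \textbf{376}, 199 (2022); arXiv:2107.00149.
\bibitem{Henson} B. M. Henson, K. F. Thomas, Z. Mehdi, T. G. Burnett, J. A. Ross, S. S. Hodgman, and A. G. Truscott, Trap frequency measurement with a pulsed atom laser, arXiv:2201.10021 (2022).
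\bibitem{Wolf} A. Wolf and M. A. Efremov, Mach-Zehnder interferometer for in-situ characterization of atom traps, arXiv:2602.20824 (2026).
\bibitem{Caves} C. M. Caves, Phys. Rev. D \textbf{23}, 1693 (1981).
\bibitem{Rugar} D. Rugar and P. Gr\"utter, Phys. Rev. Lett. \textbf{67}, 699 (1991).
\bibitem{Burd} S. C. Burd \textit{et al.}, Science \textbf{364}, 1163 (2019); arXiv:1812.01812.
\bibitem{Davis} E. Davis, G. Bentsen, and M. Schleier-Smith, Phys. Rev. Lett. \textbf{116}, 053601 (2016).
\bibitem{Hosten} O. Hosten, R. Krishnakumar, N. J. Engelsen, and M. A. Kasevich, Science \textbf{352}, 1552 (2016).
\bibitem{Recati} A. Recati, F. Zambelli, and S. Stringari, Phys. Rev. Lett. \textbf{86}, 377 (2001).
\bibitem{Rosenbusch} P. Rosenbusch \textit{et al.}, Phys. Rev. Lett. \textbf{88}, 250403 (2002); arXiv:cond-mat/0201568.
\bibitem{CastinDum} Y. Castin and R. Dum, Phys. Rev. Lett. \textbf{77}, 5315 (1996).
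\bibitem{Kagan} Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A \textbf{54}, R1753 (1996).
\bibitem{Schaff} J.-F. Schaff, P. Capuzzi, G. Labeyrie, and P. Vignolo, Shortcuts to adiabaticity for trapped ultracold gases, arXiv:1105.2119 (2011).
\bibitem{Demkowicz} R. Demkowicz-Dobrza\'nski, J. Czajkowski, and P. Sekatski, Phys. Rev. X \textbf{7}, 041009 (2017).
\bibitem{Wan} K. Wan and R. Lasenby, Phys. Rev. Research \textbf{4}, 033092 (2022); arXiv:2108.11390.
\bibitem{Alushi} U. Alushi, W. G\'orecki, S. Felicetti, and R. Di Candia, Optimality and noise-resilience of critical quantum sensing, arXiv:2402.15559 (2024).
\bibitem{Gorecki} W. G\'orecki, F. Albarelli, S. Felicetti, R. Di Candia, and L. Maccone, Interplay between time and energy in bosonic noisy quantum metrology, arXiv:2409.18791 (2024).
\bibitem{Kohn} W. Kohn, Phys. Rev. \textbf{123}, 1242 (1961).
\bibitem{Dobson} J. F. Dobson, Phys. Rev. Lett. \textbf{73}, 2244 (1994).
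\bibitem{vNW} J. von Neumann and E. Wigner, Phys. Z. \textbf{30}, 465 (1929).
\bibitem{CastinDum98} Y. Castin and R. Dum, Phys. Rev. A \textbf{57}, 3008 (1998).
\end{thebibliography}

\end{document}
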